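\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem*{Theorem}{Theorem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Cy}{\mathsf{C}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\Hh}{\mathsf{H}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Ll}{\mathsf{L}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Uu}{\mathcal{U}}

\title[The Kashaev--Volkov theorem]
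{The Kashaev--Volkov theorem from a $q$-difference equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tetrahedron equation, universal $R$-matrix, $q$-exponential,
Feigin's homomorphism}

\begin{document}
\begin{abstract}
Kashaev and Volkov expressed the universal $R$-matrix of the centrally
extended $U_q(\mathfrak{sl}_N)$ through a solution of the tetrahedron
equation, assuming an identity between two products of $q$-exponentials.
We give an elementary, self-contained proof of their theorem without this
assumption. The identity follows from a first order $q$-difference
equation in one spectral parameter.
\end{abstract}

\maketitle

\section{Introduction and notation}

Solutions of the tetrahedron equation \cite{Zam} lead to solutions of the
Yang--Baxter equation when one direction of the lattice is closed up by a
trace. Kashaev and Volkov \cite{KV} applied this construction to an
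operator $\B^x$ containing a single $q$-exponential, and assembled $N^3$
copies of it into an $R$-matrix $\RR^\xx$. Their main result
\cite[Theorem~2]{KV} says that, when one of the $N$ spectral parameters
vanishes, $\RR^\xx$ is the image of a modified universal $R$-matrix of
the centrally extended $U_q(\mathfrak{sl}_N)$. The result is conditional
on an identity for $q$-exponentials \cite[Conjecture~2]{KV}, which they
checked for small $N$.

Identities of this kind can be obtained from the structure theory of
quantum groups. The closest result is due to Berenstein
\cite[Proposition~0.3]{Ber}, who showed that Feigin's homomorphism sends
the canonical element of the quantized nilpotent subalgebra to a product
of $q$-exponentials of simple generators; see also \cite{MV}. Up to
conventions, our Proposition~\ref{identity} follows from this and from
the product formula for the canonical element \cite{Rosso}. That route
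requires the Hopf pairing, its nondegeneracy, and dual
Poincar\'e--Birkhoff--Witt bases. The universal $R$-matrix has also been
factorized into $q$-exponentials of monomials by Faddeev \cite{Fad} for
$\mathfrak{sl}_2$ and, in cluster realizations, by Schrader and Shapiro
\cite{SS} for $\mathfrak{sl}_N$ and by Ip \cite{Ip} for all simple Lie
algebras. The last proof uses Lusztig's braid group action.

Our aim is to prove the theorem of \cite{KV}, for all $N$ and with its
hypothesis removed, using only $q$-commutation of monomials. The new
step is the difference equation (\ref{main}). It splits off all the roots
beginning with a given simple root at once, and it is proved by adding
one $q$-exponential at a time. We also shorten the evaluation of
$\RR^\xx$: the trace is read off from the action on monomials, and the
cyclic shifts are cancelled before anything is reordered. No Hopf pairing,
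basis theorem, braid group action or five-term identity is used, and no
result is quoted. The operators and the representation are those of
\cite{KV}. The faithfulness of the representation, a separate conjecture
made there, is neither needed nor discussed.

All algebras are over $\C(q)$, with $q$ an indeterminate, and $N\ge2$.
The products $\prod_{i\uparrow_1^n}A_i=A_1\cdots A_n$ and
$\prod_{i\downarrow_1^n}A_i=A_n\cdots A_1$ are ordered as in \cite{KV}.
The $q$-exponential is
\[
\psi(x)=\sum_{n\ge0}\psi_nx^n,\qquad
\psi_0=1,\quad (1-q^{2n})\psi_n=-\psi_{n-1},
\]
that is, $\psi(x)=(-x;q^2)_\infty^{-1}$. For $r,s\in\Z/N\Z$ put
\[
a_{rs}=2\delta_{rs}-\delta_{r,s+1}-\delta_{r+1,s}.
\]
The entries with $1\le r,s<N$ form the Cartan matrix of
$\mathfrak{sl}_N$, whose inverse is denoted by $(\bar a_{rs})$. The
spectral parameters $x_1,\dots,x_{N-1}$ are commuting formal variables,
and
\[
X_{ij}=x_ix_{i+1}\cdots x_{j-1},\qquad X_{ii}=1.
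\]

\section{An identity for $q$-exponentials}

We begin with two classical facts. The second is Sch\"utzenberger's
formula \cite{Sch}. The use of the first to derive identities for $\psi$
is also standard; see, for example, \cite{Vol}.

\begin{Proposition}\label{classical}
Let $U,U_1,\dots,U_n$ be elements of an algebra $\mathcal A$.
\begin{enumerate}
\item[(a)] A series $P\in\mathcal A[[x]]$ satisfies
$P(q^2x)=P(x)(1+xU)$ if and only if $P(x)=P(0)\psi(xU)$.
\item[(b)] If $U_sU_r=q^2U_rU_s$ for $r<s$, then
$\psi(xU_1)\cdots\psi(xU_n)=\psi(x\sum_rU_r)$.
\end{enumerate}
\end{Proposition}
\begin{proof}
For (a), compare coefficients. For (b) it suffices to take $n=2$. Since
$U_1\psi(q^2xU_2)=\psi(xU_2)U_1$, the product satisfies the equation in
(a) with $U=U_1+U_2$.
\end{proof}

Call a finite sequence $y_1,\dots,y_M$ in an algebra a \emph{chain} if
each $y_r$ has a colour $c(r)\in\{1,\dots,N-1\}$ and
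\[
y_ry_s=q^{a_{c(r),c(s)}}y_sy_r\qquad(r<s).
\]
Its \emph{path sums} are $Y_{ii}=1$ and
\[
Y_{ij}=\sum_{\substack{r_{j-1}<\dots<r_{i+1}<r_i\\
c(r_k)=k\ \text{for all }k}}
y_{r_{j-1}}\cdots y_{r_{i+1}}y_{r_i}\qquad(1\le i<j\le N).
\]
In particular, $Y_k=Y_{k,k+1}$ is the sum of the elements of colour $k$.
This is the setting of Feigin's homomorphism, and the $Y_{ij}$ are the
familiar entries of a quantum unipotent matrix; compare
\cite[Proposition~0.8]{Ber}. One relation between them is enough for us.

\begin{Proposition}\label{paths}
For $i\le k<N$ and $i\le j\le N$,
\begin{equation}\label{comm}
Y_kY_{ij}=q^{\delta_{ki}+\delta_{kj}-\delta_{k+1,j}}\,Y_{ij}Y_k
+\delta_{kj}(1-q^2)Y_{i,j+1}.
\end{equation}
\end{Proposition}
\begin{proof}
The cases $k>j$ and $k=j=i$ are immediate.

Let $k=j>i$, let $m$ be a term of $Y_{ij}$, and let $y_r$ have colour
$j$. Then $y_rm-qmy_r$ is $(1-q^2)y_rm$ if $r<r_{j-1}$, and is zero
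otherwise. Summation gives (\ref{comm}).

Let $k<j$. Group the terms of $Y_{ij}$ by their indices other than $r_k$.
Each group sums to $m_+wm_-$. Here $m_+$ and $m_-$ are the products of
the factors with colours above and below $k$, and $w$ is the sum of the
elements of colour $k$ in the interval $r_{k+1}<r<r_{k-1}$, where
$r_j=-\infty$ and $r_{i-1}=+\infty$. Write $Y_k=w'+w+w''$, with $w'$
before this interval and $w''$ after it. Moving $w'$, $w$, $w''$ to the
right through $m_+$, $w$, $m_-$ produces the following exponents of $q$:
\[
\begin{array}{c|rrr}
 & m_+ & w & m_-\\ \hline
w'  & -1 & 2 & -1\\
w   & 1 & 0 & -1\\
w'' & 1 & -2 & 1
\end{array}
\]
If $k=j-1$, then $w'=0$ and $m_+=1$, so the first row and column are
absent. If $k=i$, the last row and column are absent. In every case, each
remaining row has the sum $\delta_{ki}-\delta_{k+1,j}$.
\end{proof}

\begin{Corollary}\label{roots}
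The path sums satisfy
\begin{align}
(1-q^2)Y_{i,j+1}&=Y_jY_{ij}-qY_{ij}Y_j&&(i<j),\label{rec}\\
Y_{ij}Y_{il}&=qY_{il}Y_{ij}&&(i<j<l),\label{row}
\end{align}
and the Serre relations: $Y_iY_j=Y_jY_i$ for $|i-j|>1$, and
\begin{equation}\label{serre}
Y_i^2Y_j+Y_jY_i^2=(q+q^{-1})Y_iY_jY_i\qquad(|i-j|=1).
\end{equation}
\end{Corollary}
\begin{proof}
Eqn~(\ref{rec}) is the case $k=j$ of (\ref{comm}). It shows that $Y_{ij}$
is a combination of products of $Y_i,\dots,Y_{j-1}$, each taken once.
Since $Y_kY_{il}=q^{\delta_{ki}}Y_{il}Y_k$ for $i\le k<j$, we get
(\ref{row}). The Serre relations are (\ref{comm}) for $j=i+1<k$ and,
after substituting (\ref{rec}), for $j=i+2$ and $k=i,i+1$.
\end{proof}

\begin{Proposition}\label{identity}
Let $Y_{ij}$ be the path sums of a chain $y_1,\dots,y_M$, and let
$Z_{ij}$ be those of a second chain. Then
\begin{equation}\label{fact}
\prod_{r\downarrow_1^M}\psi(x_{c(r)}\,y_r\otimes Z_{c(r)})=
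\prod_{i\downarrow_1^{N-1}}\prod_{j\downarrow_{i+1}^N}
\psi(X_{ij}Y_{ij}\otimes Z_{ij}).
\end{equation}
\end{Proposition}
\begin{proof}
Let $P_i$ be the left side with the factors of colour less than $i$
omitted. Fix $i$, let $\sigma$ be the substitution $x_i\mapsto q^2x_i$,
and put
\[
S=\sum_{j=i}^NX_{ij}Y_{ij}\otimes Z_{ij}.
\]
We shall prove the difference equation
\begin{equation}\label{main}
\sigma(P_i)=P_iS.
\end{equation}
This suffices. Indeed, $S-1$ is proportional to $x_i$, and $P_i$ becomes
$P_{i+1}$ at $x_i=0$. Proposition~\ref{classical}(a), followed by
(\ref{row}) and Proposition~\ref{classical}(b), therefore gives
\[
P_i=P_{i+1}\psi(S-1)
=P_{i+1}\prod_{j\downarrow_{i+1}^N}\psi(X_{ij}Y_{ij}\otimes Z_{ij}).
\]
As $P_N=1$, this is (\ref{fact}).

To prove (\ref{main}), discard the elements of the first chain with
colour less than $i$, and use induction on its length. For the empty
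chain both sides are $1$. Otherwise let $y$ be the first element, let
$c\ge i$ be its colour, and use primes for the chain without $y$. Then
$P_i=P_i'\psi(z)$ and $S=S'+W$, where
\[
z=x_c\,y\otimes Z_c,\qquad W=X_{i,c+1}\,yY'_{ic}\otimes Z_{i,c+1}.
\]
Put $p_j=a_{ci}+\dots+a_{c,j-1}=\delta_{ci}-\delta_{cj}+\delta_{c+1,j}$.
The chain relations and (\ref{comm}) read
\[
yY'_{ij}=q^{p_j}Y'_{ij}y,\qquad
Z_cZ_{ij}=q^{2\delta_{ci}-p_j}Z_{ij}Z_c+\delta_{cj}(1-q^2)Z_{i,j+1}.
\]
Since $\sigma(z)=q^{2\delta_{ci}}z$ and $p_{c+1}-p_c=2$, they give
\[
S'\sigma(z)=zS'-(1-q^2)W,\qquad W\sigma(z)=q^2zW.
\]
By iteration, $S'\sigma(z)^n=z^nS'-(1-q^{2n})z^{n-1}W$ for $n\ge1$.
Multiplying by $\psi_n$ and summing, we find
$S'\psi(\sigma(z))=\psi(z)(S'+W)$. Hence
\[
\sigma(P_i)=P_i'S'\psi(\sigma(z))=P_i'\psi(z)S=P_iS.\qedhere
\]
\end{proof}

\section{The three-dimensional $R$-matrix}

We recall the definitions of \cite{KV}. On Laurent polynomials in $t$ let
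$\uu t^a=q^at^a$ and $\vv t^a=t^{a+1}$. On Laurent polynomials in three
variables let
\[
\B^x=\Phi\,\psi(x\vv_1\uu_1^{-1}\uu_2\uu_3^{-1}\vv_3^{-1}),\qquad
(\Phi f)(t_1,t_2,t_3)=f(t_1t_2/t_3,t_3,t_2).
\]
Let $V=\C(q)[t,t^{-1}]^{\otimes N}$, and let the subscript $a{:}s$ refer
to the $s$-th tensor factor inside the $a$-th one. For
$\xx=(x_1,\dots,x_N)$ and $\tau(\xx)=(x_N,x_1,\dots,x_{N-1})$ define
\[
\R^\xx=\Tr_3\prod_{s\downarrow_1^N}\B^{x_s}_{1:s,2:s,3},\qquad
\RR^\xx=\prod_{m\downarrow_1^N}\prod_{n\uparrow_1^N}
\R^{\tau^m(\xx)}_{1:m,2:n}.
\]
These are power series whose coefficients act on $V\otimes V$ and on
$V^{\otimes N}\otimes V^{\otimes N}$, respectively. The trace is taken in
the monomial basis; its existence will be seen below.

\subsection{Evaluation of the trace}

Write $|\lambda\rangle=\prod_st_s^{\lambda_s}$ for the monomials in $V$,
with $s\in\Z/N\Z$. Let $\epsilon_s$ be the standard basis of $\Z^N$, and
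put $\alpha_s=\epsilon_s-\epsilon_{s+1}$. We use the operators
\begin{align*}
\e_s|\lambda\rangle&=q^{\lambda_s-\lambda_{s+1}}|\lambda+\epsilon_s\rangle,&
\g_s|\lambda\rangle&=q^{2\lambda_s-\lambda_{s-1}-\lambda_{s+1}}|\lambda\rangle,\\
\f_s|\lambda\rangle&=q^{\lambda_{s+1}-\lambda_s+1}|\lambda-\epsilon_{s+1}\rangle,&
\h_s|\lambda\rangle&=|\lambda+\alpha_s\rangle,
\end{align*}
the cyclic shift $\Cy\colon t_s\mapsto t_{s+1}$, and the operators
\[
\Q_m|\lambda,\mu\rangle=
\Bigl|\lambda,\ \mu+\sum_s\lambda_{s+m}\alpha_s\Bigr\rangle
\]
on $V\otimes V$.

\begin{Proposition}\label{trace}
For $\xx=(x_1,\dots,x_{N-1},0)$,
\begin{equation}\label{R}
\R^{\tau^m(\xx)}=(1\otimes\Cy^m)
\Bigl(\prod_{k\downarrow_1^{N-1}}\psi(x_k\e_{k+m}\otimes\f_k)\Bigr)
\Q_m(1\otimes\Cy^{1-m}).
\end{equation}
\end{Proposition}
\begin{proof}
By definition,
\[
\B^x\,t_1^at_2^bt_3^c=\sum_{\nu\ge0}\psi_\nu\,(xq^{b-a-c+1})^\nu\,
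t_1^{a+\nu}t_2^{a+c}t_3^{b-a-\nu}.
\]
The outgoing exponent of $t_3$ does not depend on the incoming one. So
each coefficient of the trace receives exactly one term, and for any
$\xx$,
\begin{equation}\label{elements}
\R^\xx|\lambda,\mu\rangle=\sum_{\nu\in\Z_{\ge0}^N}
\Bigl(\prod_s\psi_{\nu_s}(x_sq^{\mu_s-\lambda_s-c_{s-1}+1})^{\nu_s}\Bigr)
\bigl|\lambda+\nu,\ (\lambda_s+c_{s-1})_s\bigr\rangle,
\end{equation}
where $c_s=\mu_s-\lambda_s-\nu_s$. This shows that $\R^{\tau(\xx)}$ is
the conjugate of $\R^\xx$ by $\Cy\otimes\Cy$. It is therefore enough to
check (\ref{R}) for $m=0$. Since $x_N=0$, only the terms with $\nu_N=0$
occur.

The operator $\Q_0(1\otimes\Cy)$ replaces $\mu_s$ by
$\mu_{s-1}+\lambda_s-\lambda_{s-1}$. Now apply
$(\e_k\otimes\f_k)^{\nu_k}$ for $k=1,\dots,N-1$ in turn. Each application
of $\e_k\otimes\f_k$ raises the $k$-th exponent in the first factor,
lowers the $(k+1)$-st exponent in the second, and contributes $q$ to the
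power
\[
\mu_k-\lambda_k-\mu_{k-1}+\lambda_{k-1}+\nu_{k-1}+1
=\mu_k-\lambda_k-c_{k-1}+1.
\]
The result is the $\nu$-th term of (\ref{elements}).
\end{proof}

\subsection{Evaluation of the product of traces}

For $1\le m,n\le N$ define operators on $V^{\otimes N}$ by
\begin{align*}
\e_{k,m}&=1^{\otimes(m-1)}\otimes\e_{k+m}\otimes\g_{k+m+1}\otimes\dots
\otimes\g_{k+N},\\
\f_{k,n}&=\h_k^{\otimes(n-1)}\otimes\f_k\otimes1^{\otimes(N-n)}.
\end{align*}
They are the operators of the same names in \cite{KV}, because
$\e_s=\vv_s\uu_s^{-1}\uu_{s-1}\g_s$ and
$\f_s=\h_s\uu_{s+1}(\vv_s\uu_s)^{-1}$.

\begin{Proposition}\label{product}
For $\xx=(x_1,\dots,x_{N-1},0)$,
\begin{equation}\label{RR}
\RR^\xx=\Bigl(\prod_{m\downarrow_1^N}\prod_{n\uparrow_1^N}
\prod_{k\downarrow_1^{N-1}}\psi(x_k\e_{k,m}\otimes\f_{k,n})\Bigr)\GG,
\qquad \GG=\prod_{m,n}(\Q_m)_{1:m,2:n}.
\end{equation}
\end{Proposition}
\begin{proof}
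Insert (\ref{R}) into the definition of $\RR^\xx$. In each factor
$2{:}n$ the shifts cancel, since $\Cy^{1-m}$ is followed by $\Cy^{m-1}$
and $\Cy^N=1$. The operators $(\Q_m)_{1:m,2:n}$ commute with one another,
with every $\g_s$ in the first group of factors, and with every $\h_s$ in
the second. Moreover,
\[
\Q_m(\e_{k+m}\otimes1)=(\e_{k+m}\otimes\h_k)\Q_m,\qquad
\Q_m(1\otimes\f_k)=(\g_{k+m}\otimes\f_k)\Q_m.
\]
Move all of them to the right. The argument
$(\e_{k+m}\otimes\f_k)_{1:m,2:n}$ then acquires $\h_k$ in each factor
$2{:}n'$ with $n'<n$, and $\g_{k+m'}$ in each factor $1{:}m'$ with
$m'>m$. Thus it becomes $\e_{k,m}\otimes\f_{k,n}$.
\end{proof}

\section{Identification with the universal $R$-matrix}

\subsection{The representation}

The algebra $\Uu$ of \cite{KV} has generators $\E_i,\F_i,\K_i,\Ll_i$,
where $1\le i<N$. The $\K_i$ and $\Ll_j$ all commute, the $\E_i$ and the
$\F_i$ each obey the Serre relations of Corollary~\ref{roots}, and
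\begin{gather*}
\K_i\E_j=q^{a_{ij}}\E_j\K_i,\qquad \K_i\F_j=q^{-a_{ij}}\F_j\K_i,\\
\Ll_i\E_j=q^{-a_{ij}}\E_j\Ll_i,\qquad \Ll_i\F_j=q^{a_{ij}}\F_j\Ll_i,\\
[\E_i,\F_j]=\delta_{ij}(1-q^2)(\K_i-\Ll_i).
\end{gather*}
Its root vectors are defined by $\E_{i,i+1}=\E_i$, $\F_{i,i+1}=\F_i$ and
the recursion (\ref{rec}). Put
\begin{gather*}
\kappa(\E_i)=\sum_{m=1}^N\e_{i,m},\qquad
\kappa(\F_i)=\sum_{n=1}^N\f_{i,n},\\
\kappa(\K_i)=\e_{i,1}\f_{i,1}=\g_{i+1}\otimes\dots\otimes\g_{i+N},\qquad
\kappa(\Ll_i)=\f_{i,N}\e_{i,N}=\h_i^{\otimes N}.
\end{gather*}
The second forms in the last line come from $\e_{s+1}\f_s=\g_{s+1}$ and
$\f_s\e_s=\h_s$. The homomorphism property below is
\cite[Theorem~1]{KV}; we include its verification.

\begin{Proposition}\label{rep}
Give $\e_{k,m}$ and $\f_{k,n}$ the colour $k$, where $1\le k<N$. The
$\e_{k,m}$, ordered by increasing $m$ and then by increasing $k$, form a
chain. So do the $\f_{k,n}$, ordered by decreasing $n$ and then by
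increasing $k$. The map $\kappa$ extends to a representation of $\Uu$,
and $\kappa(\E_{ij})$, $\kappa(\F_{ij})$ are the path sums of these two
chains.
\end{Proposition}
\begin{proof}
Write $\langle A,B\rangle=p$ when $AB=q^pBA$. The action on monomials
gives
\begin{gather*}
\langle\e_r,\e_s\rangle=\langle\f_r,\f_s\rangle
=\delta_{r,s+1}-\delta_{r+1,s},\qquad
\langle\g_r,\e_s\rangle=\langle\h_r,\f_s\rangle=a_{rs},\\
\langle\e_r,\h_s\rangle=a_{rs},\qquad
\langle\g_r,\h_s\rangle=a_{rs}-a_{r-1,s},\qquad
\langle\g_r,\f_s\rangle=-a_{r-1,s},\\
[\e_r,\f_s]=(1-q^2)(\delta_{r,s+1}\g_r-\delta_{rs}\h_s).
\end{gather*}
The first line yields the chain relations, and also the relations of
$\K_i$ with $\E_j$ and of $\Ll_i$ with $\F_j$. In each case just one
tensor factor contributes. Corollary~\ref{roots} then gives the Serre
relations and the images of the root vectors.

The exponents in the second line telescope when summed over the tensor
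factors. They give
\[
\langle\kappa(\K_i),\kappa(\Ll_j)\rangle=0,\qquad
\langle\kappa(\K_i),\f_{j,n}\rangle=-a_{ij},\qquad
\langle\e_{i,m},\kappa(\Ll_j)\rangle=a_{ij},
\]
and $\langle\e_{i,m},\f_{j,n}\rangle=0$ for $m<n$. For $m>n$ these two
operators act in different factors. Finally, the third line gives
\[
[\e_{i,m},\f_{j,m}]=(1-q^2)(J_{m-1}-J_m),\qquad
J_m=\delta_{i+m,j}\,\h_j^{\otimes m}\otimes\g_{i+m+1}\otimes\dots
\otimes\g_{i+N},
\]
with the indices of $\delta$ taken modulo $N$. Summing over $m$ leaves
$(1-q^2)(J_0-J_N)=\delta_{ij}(1-q^2)\kappa(\K_i-\Ll_i)$.
\end{proof}

\subsection{The image of the universal $R$-matrix}

Write formally $\K_i=q^{\Hh_i}$ and $\Ll_i=q^{\tilde\Hh_i}$. The modified
universal $R$-matrix of \cite{KV} is obtained from Rosso's formula
\cite{Rosso} by rescaling $\E_i$ to $x_i\E_i$:
\[
\Rr^\xx=\Bigl(\prod_{i\downarrow_1^{N-1}}\prod_{j\downarrow_{i+1}^N}
\psi(X_{ij}\E_{ij}\otimes\F_{ij})\Bigr)q^\T,\qquad
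\T=\sum_{i,j=1}^{N-1}\bar a_{ij}\Hh_i\otimes\tilde\Hh_j.
\]
On a monomial, $\Hh_i$ acts by the exponent of $q$ in the eigenvalue of
$\kappa(\K_i)$. Accordingly, $q^\T$ acts as
$\prod_j(1\otimes\Ll_j)^{\sum_i\bar a_{ij}\Hh_i\otimes1}$. We shall see
that these exponents are integers.

\begin{Theorem}
For every $N\ge2$ and $\xx=(x_1,\dots,x_{N-1},0)$,
\[
(\kappa\otimes\kappa)(\Rr^\xx)=\RR^\xx
\]
as formal power series in $x_1,\dots,x_{N-1}$.
\end{Theorem}
\begin{proof}
Consider the triple product in (\ref{RR}) and fix $m$. The products over
$n$ and $k$ can be interchanged. Indeed, this only moves
$\e_{k,m}\otimes\f_{k,n}$ past $\e_{k',m}\otimes\f_{k',n'}$ with $k<k'$
and $n<n'$. These commute, since by Proposition~\ref{rep} the two tensor
factors contribute $q^{a_{kk'}}$ and $q^{-a_{kk'}}$. Next,
$\f_{k,n'}\f_{k,n}=q^2\f_{k,n}\f_{k,n'}$ for $n<n'$, so
Proposition~\ref{classical}(b) evaluates the product over $n$. What
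remains is the left side of (\ref{fact}) for the chains of
Proposition~\ref{rep}. Thus
\begin{align*}
\prod_{m\downarrow_1^N}\prod_{n\uparrow_1^N}\prod_{k\downarrow_1^{N-1}}
\psi(x_k\e_{k,m}\otimes\f_{k,n})
&=\prod_{m\downarrow_1^N}\prod_{k\downarrow_1^{N-1}}
\psi(x_k\e_{k,m}\otimes\kappa(\F_k))\\
&=\prod_{i\downarrow_1^{N-1}}\prod_{j\downarrow_{i+1}^N}
\psi(X_{ij}\kappa(\E_{ij})\otimes\kappa(\F_{ij})).
\end{align*}
This is the identity of \cite[Conjecture~2]{KV}.

It remains to compare $\GG$ with $q^\T$. Take a monomial
$|\lambda^1\rangle\otimes\dots\otimes|\lambda^N\rangle$ in the first copy
of $V^{\otimes N}$, and put $d_s=\sum_m\lambda^m_{s+m}$. On it, $\Hh_i$
has the eigenvalue
\[
2d_i-d_{i-1}-d_{i+1}=\sum_{j=1}^{N-1}a_{ij}(d_j-d_N).
\]
Since $\h_1\cdots\h_N=1$, the operator $q^\T$ acts in the second copy as
\[
\prod_{j=1}^{N-1}(\h_j^{\otimes N})^{d_j-d_N}
=\prod_{s=1}^N(\h_s^{\otimes N})^{d_s}.
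\]
By the definition of $\Q_m$, this is also the action of $\GG$.
\end{proof}

\end{document}
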